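\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ass}{Ass}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\title{Diagonal $F$-splitting and symbolic powers, one element at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smolkin proved that a strongly $F$-regular, diagonally $F$-split algebra
essentially of finite type over an $F$-finite field satisfies
$\fa^{s+t}\subseteq\tau(\fa^{s-\eps})\tau(\fa^{t-\eps})$, and deduced that
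$\fp^{(2hn)}\subseteq\fp^n$ for primes $\fp$ of height $h\ge1$. We derive both
results directly from one lemma of linear algebra, which writes a single ring
element as a sum of products. The proof of the second result uses no test
ideals, and it applies to all ideals in all Noetherian diagonally $F$-split
algebras. The same lemma shows that the hypothesis of strong $F$-regularity is
redundant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{symbolic powers} of an ideal $I$ of a Noetherian ring $R$ are the ideals
\[
  I^{(n)}=\bigcap_{\fp\in\Ass(R/I)} (I^nR_\fp\cap R).
\]
They satisfy $I^{(1)}=I$ and $I^n\subseteq I^{(n)}$. Containments in the
opposite direction are the subject of the following question, which goes back
to Huneke, Katz, and Validashti \cite{HKV}.

\begin{question}
For which domains $R$ does a single constant $C$ give $\fp^{(Cn)}\subseteq\fp^n$
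for every prime $\fp$ and every $n\geq1$?
\end{question}

For regular rings of finite dimension such a constant is provided by
\cite{ELS,HH,MS,Mur}. Isolated singularities are treated in \cite{HKV}, and
diagonally $F$-regular rings in \cite{CRS}. Smolkin \cite{Smo24} obtained the
bound $\fp^{(2hn)}\subseteq\fp^n$, where $h$ is the height of $\fp$, in rings
that are strongly $F$-regular and diagonally $F$-split. Polstra \cite{Pol} has
since found a constant for every $F$-finite strongly $F$-regular domain, and
Luo and Polstra \cite{LP} have made it effective in the local case, in terms of
the dimension and the $F$-signature. These later constants depend on the ring
and do not recover the bound $2h$.

This note gives a simpler proof of the two main theorems of \cite{Smo24}. We
prove them in the following form, where $k$ is any field of characteristic $p>0$.

\begin{theoremA}
Let $R$ be a Noetherian $k$-algebra that is $F$-finite, strongly $F$-regular,
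and diagonally $F$-split. If $s,t>0$ are real numbers whose sum is an integer,
and $0<\eps\le\min\{s,t\}$, then every ideal $\fa$ satisfies
\[
  \fa^{s+t}\subseteq\tau(\fa^{s-\eps})\,\tau(\fa^{t-\eps}).
\]
\end{theoremA}

\begin{theoremB}
Let $R$ be a Noetherian, diagonally $F$-split $k$-algebra. Let $I$ be an ideal,
and let $h\ge1$ be an integer bounding the heights of the primes in
$\Ass(R/I)$. Then for all $m,n\ge1$,
\[
  I^{(m+n+2h-1)}\subseteq I^{(m)}I^{(n)}
  \qquad\text{and}\qquad I^{(2hn)}\subseteq I^n .
\]
\end{theoremB}

In \cite{Smo24}, both theorems assume that $R$ is strongly $F$-regular and
essentially of finite type over an $F$-finite field, and $I$ is prime.
Theorems 4.2 and 4.4 of that paper sharpen its Theorems A and B by asking only
that the second diagonal Cartier algebra be $F$-split. We work under this
weaker hypothesis too, and recover those statements in full.

Here is the argument. For $q=p^e$ and $f\in R$, let $C_q(f)$ be the ideal of
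values taken at $F^e_*f$ by the $R$-linear maps $F^e_*R\to R$. A diagonal
splitting gives
\begin{equation}\label{eq:key}
  x\in C_q(x^a)\,C_q(x^b)\qquad\text{whenever } x\in R \text{ and } a+b=q.
\end{equation}
To see this, apply the splitting to $x^a\otimes x^b$ and write the result with
as few simple tensors as possible. Each theorem then follows from
\eqref{eq:key} by one choice of $a$ and $b$.

The original proof, the only other one we know, reaches Theorem A through a
description of $\operatorname{Hom}$ modules over $R\otimes_kR$
\cite[Lemma 3.9]{Smo20}. It deduces Theorem B from Theorem A using the
existence of test elements for pairs, the localization of test ideals, the
formula $\tau((\fa^n)^t)=\tau(\fa^{nt})$, and Skoda's theorem for test ideals.
None of these enters the proofs below. Test ideals occur only in Theorem A, and
only through their definition. The one result we quote is the existence of
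reductions with few generators, which \cite{Smo24} also needs. Since less is
used, less has to be assumed: this accounts for the generality of Theorem B.
Moreover, \eqref{eq:key} shows in a few lines that strong $F$-regularity follows
from the other hypotheses of Theorem A (Theorem~\ref{thm:sfr}). We have not seen
this implication in the literature.

Several ideas are borrowed. Lifting a splitting to $R\otimes_kR$ and dividing a
$q$th power between the two factors is Smolkin's idea \cite{Smo24}, building on
\cite{Smo20,CRS}; statement \eqref{eq:key} is an elementwise form of it. Raising
a single element to a power proportional to $q$, and the pigeonhole count in
Lemma~\ref{lem:symb}, come from Hochster and Huneke \cite{HH}. The condition
$C_q(f)\subseteq I$ says that $f$ lies in the splitting ideal $I_e(I)$ studied in
\cite{AE,GMS,Pol}, and the containment $I^{(hq)}\subseteq I_e(I)$ in
\cite[Section~2]{LP} is a close relative of Lemma~\ref{lem:symb}.

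\section{Background on $q^{-1}$-linear maps}

Throughout, $R$ is a Noetherian $k$-algebra, $\otimes$ means $\otimes_k$, and
$q,q'$ denote powers of $p$ greater than $1$. An additive map $\psi$ from a ring
of characteristic $p$ to itself is \emph{$q^{-1}$-linear} if
$\psi(y^qz)=y\psi(z)$ for all $y,z$. On $R$, with $q=p^e$, these are the
$R$-linear maps $F^e_*R\to R$. The composite of a $q^{-1}$-linear map and a
$(q')^{-1}$-linear map is $(qq')^{-1}$-linear. For $f\in R$, we consider the ideal
\[
  C_q(f)=\{\psi(f)\mid \psi\colon R\to R\text{ is $q^{-1}$-linear}\}.
\]
This section contains two upper bounds for $C_q(f)$, one for each theorem.

\subsection{Test ideals}
Let $R$ be $F$-finite and reduced, and let $R^\circ$ be the complement of the
union of its minimal primes. The ring $R$ is \emph{strongly $F$-regular} if
$1\in\bigcup_{q}C_q(c)$ for each $c\in R^\circ$. As in \cite{Smo24}, the
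\emph{test ideal} \cite{HY,HT} of an ideal $\fa$ with exponent $t\geq0$ is
\[
  \tau(\fa^t)=\sum_q\ \sum_{\psi\ q^{-1}\text{-linear}}
  \psi\bigl(c\,\fa^{\lceil t(q-1)\rceil}\bigr),
\]
where $c\in R^\circ$ is a test element of the pair $(R,\fa^t)$. All we need to
know about $c$ is that it lies in $R^\circ$. (It is customary to assume that
$\fa$ meets $R^\circ$; we make no use of this.) The next observation is standard;
compare \cite[Proposition 2.1(d)]{Smo24}.

\begin{lemma}\label{lem:tau}
If $R$ is strongly $F$-regular and $f\in\fa^M$ for an integer $M\ge tq$, then
$C_q(f)\subseteq\tau(\fa^t)$.
\end{lemma}

\begin{proof}
Take a $(q')^{-1}$-linear map $\theta$ with $\theta(c)=1$. For any
$q^{-1}$-linear $\psi$ we have $\psi(f)=(\psi\circ\theta)(cf^{q'})$. This lies in
$\tau(\fa^t)$, because $f^{q'}\in\fa^{Mq'}$ and $Mq'\ge t(qq'-1)$.
\end{proof}

\subsection{Symbolic powers}
We quote the following textbook fact \cite[8.3.7 and 8.3.9]{HS}. In a Noetherian
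local ring of dimension at most $h$ with infinite residue field, every proper
ideal $K$ has a reduction generated by $h$ elements. That is, there are an ideal
$J=(y_1,\dots,y_h)\subseteq K$ and an integer $r\geq0$ with $K^{j+r}=J^jK^r$ for
all $j\ge0$. As usual, $J^{[q]}$ is the ideal generated by the $q$th powers of
the elements of $J$.

\begin{lemma}\label{lem:symb}
Let $I$ be an ideal of $R$, and let $h\ge1$ bound the heights of the primes in
$\Ass(R/I)$. There is an integer $r\ge0$ such that, for all $q$ and all $m\ge1$,
\[
  f\in I^{(M)}\ \text{ and }\ M\ge q(m+h-1)+r
  \quad\Longrightarrow\quad C_q(f)\subseteq I^{(m)}.
\]
\end{lemma}

\begin{proof}
As $\Ass(R/I)$ is finite, it suffices to find, for each $\fp\in\Ass(R/I)$, an $r$
that forces $C_q(f)\subseteq I^mR_\fp\cap R$. The local ring
$A=R[T]_{\fp R[T]}$ is faithfully flat over $R_\fp$, has dimension at most $h$,
and has infinite residue field. Choose $J=(y_1,\dots,y_h)$ and $r$ as above for
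$K=IA$. A monomial $y_1^{\alpha_1}\cdots y_h^{\alpha_h}$ of degree $q(m+h-1)$ has
$\sum_i\lfloor\alpha_i/q\rfloor>(m+h-1)-h=m-1$, so it lies in $(J^m)^{[q]}$. Hence
\[
  f\in I^MA\subseteq J^{q(m+h-1)}\subseteq (I^m)^{[q]}A.
\]
By faithful flatness $f\in (I^m)^{[q]}R_\fp$, so $u^qf=\sum_j z_j^qw_j$ for some
$u\in R\setminus\fp$, $z_j\in I^m$, and $w_j\in R$. Any $q^{-1}$-linear $\psi$
therefore satisfies $u\psi(f)=\sum_jz_j\psi(w_j)\in I^m$.
\end{proof}

\section{Diagonal $F$-splitting}

Let $\mu\colon R\otimes R\to R$ be multiplication. By a \emph{diagonal map of
level $q$} we mean a $q^{-1}$-linear map $\Phi$ on $R\otimes R$ such that
\[
  \Phi(\ker\mu)\subseteq\ker\mu\qquad\text{and}\qquad\mu(\Phi(1))=1.
\]
The algebra $R$ is \emph{diagonally $F$-split} if it has a diagonal map with
$\Phi(1)=1$; the notion originates with Ramanathan \cite{Ram}. The bare existence
of a diagonal map is what \cite{Smo24} calls $F$-splitting of the second diagonal
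Cartier algebra of $R$ over $k$. Iterates of a diagonal map are diagonal maps, so
if there is one, then there are diagonal maps of arbitrarily large level.

\begin{lemma}\label{lem:key}
Suppose that $R$ has a diagonal map $\Phi$ of level $q$. Then
$x\in C_q(x^a)\,C_q(x^b)$ for all $x\in R$ and all integers $a,b\ge0$ with $a+b=q$.
\end{lemma}

\begin{proof}
Write $\Phi(x^a\otimes x^b)=\sum_if_i\otimes g_i$ with as few terms as possible.
Then the $f_i$ are linearly independent over $k$, and so are the $g_i$. Since
$x^a\otimes x^b\equiv(x\otimes1)^q$ modulo $\ker\mu$, we have
\[
  \sum_if_ig_i=\mu\bigl(\Phi((x\otimes1)^q)\bigr)=x\,\mu(\Phi(1))=x.
\]
Fix $i$, and choose a $k$-linear map $\lambda\colon R\to k$ sending $g_i$ to $1$
and the other $g_j$ to $0$. The map $\mathrm{id}\otimes\lambda\colon R\otimes R\to R$
is $R$-linear through the first factor, so
\[
  y\longmapsto(\mathrm{id}\otimes\lambda)\bigl(\Phi(y\otimes x^b)\bigr)
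\]
is a $q^{-1}$-linear map on $R$. It sends $x^a$ to $f_i$, whence
$f_i\in C_q(x^a)$. Exchanging the roles of the two factors gives $g_i\in C_q(x^b)$.
\end{proof}

\section{The main theorems}

The two theorems of this section contain Theorems A and B. Neither depends on
the other.

\begin{theorem}\label{thm:A}
Suppose that $R$ is $F$-finite and strongly $F$-regular and has a diagonal map.
Let $\fa$ be an ideal, let $s,t>0$ with $s+t\in\mathbb Z$, and let
$0<\eps\le\min\{s,t\}$. Then $\fa^{s+t}\subseteq\tau(\fa^{s-\eps})\tau(\fa^{t-\eps})$.
\end{theorem}

\begin{proof}
Put $N=s+t$ and let $x\in\fa^N$. Take a diagonal map of level $q\ge N/\eps$, and
set $a=\lfloor sq/N\rfloor$ and $b=q-a$. Then $Na\ge sq-N\ge(s-\eps)q$ and
$Nb\ge tq$. Since $x^a\in\fa^{Na}$ and $x^b\in\fa^{Nb}$, Lemmas~\ref{lem:key}
and~\ref{lem:tau} give
\[
  x\in C_q(x^a)\,C_q(x^b)\subseteq\tau(\fa^{s-\eps})\,\tau(\fa^{t-\eps}).\qedhere
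\]
\end{proof}

\begin{theorem}\label{thm:B}
Suppose that $R$ has a diagonal map. Let $I$ be an ideal, and let $h\ge1$ bound
the heights of the primes in $\Ass(R/I)$. Then for all $m,n\ge1$,
\begin{equation}\label{eq:product}
  I^{(m+n+2h-1)}\subseteq I^{(m)}I^{(n)}.
\end{equation}
Consequently $I^{(2hn)}\subseteq I^{(2h(n-1)+1)}\subseteq I^n$ for all $n\geq1$.
\end{theorem}

\begin{proof}
Put $N=m+n+2h-1$ and let $x\in I^{(N)}$. With $r$ as in Lemma~\ref{lem:symb},
take a diagonal map of level $q\ge2r+N$. Let $a$ be the least integer with
$Na\ge q(m+h-1)+r$, and set $b=q-a$. Then
\[
  Nb>q(n+h)-r-N\ge q(n+h-1)+r .
\]
Since $x^a\in I^{(Na)}$ and $x^b\in I^{(Nb)}$, Lemmas~\ref{lem:key}
and~\ref{lem:symb} give
\[
  x\in C_q(x^a)\,C_q(x^b)\subseteq I^{(m)}I^{(n)}.
\]
This proves \eqref{eq:product}. Taking $m=1$ gives
$I^{(n+2h)}\subseteq I\cdot I^{(n)}$, and the last assertion follows by
induction from $I^{(1)}=I$.
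\end{proof}

\begin{remark}
For a prime $\fp$ of height $h$, Theorem 4.4 of \cite{Smo24} states the product
containment as
\[
  \fp^{(N)}\subseteq\fp^{(\lceil Ns\rceil-h)}\,\fp^{(\lceil N(1-s)\rceil-h)}
  \qquad\text{for } N>2h \text{ and } \tfrac hN<s<1-\tfrac hN .
\]
The two exponents $m,n$ on the right are positive and satisfy $m+n+2h-1\le N$, so
for $h\ge1$ this follows from \eqref{eq:product}. If $\fp$ has height $0$, then
all its positive symbolic powers equal $\fp$, the rings of \cite{Smo24} being
reduced. In that case \eqref{eq:product} with $h=m=n=1$ gives $\fp=\fp^2$, and the
displayed containment again holds. In the statement $\fp^{(2hn)}\subseteq\fp^n$,
the condition $h\ge1$ is necessarily implicit, since $\fp^{(0)}=R$.
\end{remark}

\section{Applications to $F$-regularity and sharpness}

Nothing in this section is needed for the proofs above. We first show that one
hypothesis of Theorem A can be dropped.

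\begin{theorem}\label{thm:sfr}
If $R$ is $F$-finite and has a diagonal map, then $R$ is strongly $F$-regular.
\end{theorem}

\begin{proof}
A diagonal map of level $q$ induces a $q^{-1}$-linear map $\varphi$ on
$R=(R\otimes R)/\ker\mu$ with $\varphi(y^q)=y$ for all $y$. In particular $R$ is
reduced, so any $c\in R^\circ$ is a nonzerodivisor. The identity
$c=\varphi(c^{q-1}\cdot c)$ shows that
\[
  c\in C_q(c)\subseteq C_{q^2}(c)\subseteq\cdots.
\]
Let $K$ be the union of this chain. Composing maps shows that
$C_q(f)\subseteq K$ for all $f\in K$. By Lemma~\ref{lem:key}, each $x\in K$ lies in
$C_q(x)\,C_q(x^{q-1})\subseteq K^2$. Thus $K=K^2$, and Nakayama's lemma provides
$y\in K$ with $(1-y)K=0$. As $K$ contains the nonzerodivisor $c$, we get
$1=y\in K$.
\end{proof}

Finally, the exponents in \eqref{eq:product} and in
$I^{(2hn+1)}\subseteq I^{n+1}$ cannot be lowered in general.

\begin{example}
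Let $p$ be odd, $k=\mathbb F_p$, and $R=k[x^2,xy,y^2]$. Payne's toric construction
\cite{Pay} gives a diagonal splitting of $R$, as follows. Let
$L\subseteq\mathbb Z^2$ be the lattice of vectors with even coordinate sum, so
that $R$ has as a basis the monomials $X^u$ with $u\in L\cap\mathbb Z_{\ge0}^2$.
For $u\in L$, reduce both coordinates modulo $p$ into $[0,p)$ and, if their sum is
now odd, subtract $p$ from the first nonzero one. The resulting vector $w(u)$ has
coordinates in $(-p,p)$, and $u-w(u)\in L\cap p\mathbb Z^2=pL$. Define
\[
  \Phi(X^u\otimes X^v)=
  \begin{cases}
    X^{(u-w(u))/p}\otimes X^{(v+w(u))/p}&\text{if }u+v\in pL,\\
    0&\text{otherwise.}
  \end{cases}
\]
The exponents on the right lie in $L$ and have coordinates greater than $-1$, so
$\Phi$ is well defined. It is $p^{-1}$-linear and fixes $1$. It preserves
$\ker\mu$ because $\mu(\Phi(X^u\otimes X^v))$ depends only on $u+v$.

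The prime $\fp=(x^2,xy)$ has height $1$, and $x^2\in\fp^{(2)}$ because
$y^2\cdot x^2=(xy)^2$. Hence $x^{2n}\in\fp^{(2n)}$, while $x^{2n}\notin\fp^{n+1}$
for reasons of degree.
\end{example}

We do not revisit the families of examples discussed in \cite{Smo24}. The paper
\cite{Pay} contains a criterion for toric varieties to be diagonally split,
together with an example of a Schubert variety that is not.

\end{document}
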